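\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\qed{\hfill \nopagebreak\rule{5pt}{8pt}}
\def\pf{\noindent {\it Proof.} }

\title{\bf A short proof for the rainbow numbers of matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rainbow number $rb(n,kK_2)$ is the least number of colors that
forces an edge-colored $K_n$ to contain $k$ disjoint edges of
distinct colors. Chen, Li and Tu determined it for all $k\geq2$ and
$n\geq2k$ by a long case analysis of the Gallai-Edmonds
decomposition. We give a short proof of their whole theorem, perfect
matchings included. We select one edge of each color, in such a way
that some selected edge has the least possible degree sum, and
delete the ends of that edge. One application of the Tutte-Berge
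formula then leaves two configurations, and each is excluded in a
few lines.\\[0.1in]
{\bf Keywords:} rainbow number, anti-Ramsey number, matching,
Tutte-Berge formula.\\[0.1in]
{\bf AMS subject classification 2020:} 05C35, 05C55, 05C70.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $kK_2$ denotes a matching with
$k$ edges. A subgraph of an edge-colored graph is {\it rainbow} if
its edges have distinct colors. The {\it anti-Ramsey number}
$f(n,H)$, which goes back to Erd\H{o}s, Simonovits and S\'os
\cite{ess}, is the largest number of colors that can appear on the
edges of $K_n$ without creating a rainbow copy of $H$. The {\it
rainbow number} is $rb(n,H)=f(n,H)+1$.

These numbers are usually expressed through the Tur\'an number
$ext(n,H)$, the largest size of an $H$-free graph on $n$ vertices.
For matchings the Tur\'an number is classical.

\begin{thm}[Erd\H{o}s and Gallai \cite{gal}]\label{eg}
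If $k\geq1$ and $n\geq2k$, then
$$ext(n,kK_2)=\max\left\{\binom{2k-1}{2},\
\binom{k-1}{2}+(k-1)(n-k+1)\right\}.$$
\end{thm}

Schiermeyer \cite{ing} proved that $rb(n,kK_2)=ext(n,(k-1)K_2)+2$
when $k\geq2$ and $n\geq3k+3$. The full answer is as follows.

\begin{thm}[Chen, Li and Tu \cite{clt}]\label{main}
If $k\geq2$ and $n\geq2k$, then
$$
rb(n,kK_2)=
\begin{cases}
4, & n=4 \text{ and } k=2;\\
ext(n,(k-1)K_2)+3, & n=2k \text{ and } k\geq7;\\
ext(n,(k-1)K_2)+2, & \text{otherwise.}
\end{cases}
$$
\end{thm}

The range $n\geq2k+1$ was also settled by Fujita, Kaneko,
Schiermeyer and Suzuki \cite{fkss}, and Haas and Young \cite{hy}
gave a simpler argument for $n=2k$. Apart from \cite{clt}, the only
route to the whole theorem that we know of is to combine these two
papers, of thirteen and five pages. More recently, Lu, Yang and Yuan
\cite{lyy} treated host graphs that need not be complete, and Zhang
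and Lu \cite{zl} proved a stability version. Both use results of
\cite{clt}.

In this paper we prove Theorem \ref{main} by one short argument for
all $k\geq3$ and $n\geq2k$. The proofs in \cite{clt,lyy,zl} take an
arbitrary subgraph with one edge of each color. Such a subgraph has
no $kK_2$, but it can be far from extremal for this property, so
many structures have to be examined. We choose the subgraph together
with an edge $uv$ so as to minimize $d(u)+d(v)$, and then delete $u$
and $v$. What remains has no $(k-1)K_2$, and the choice forces it to
be within one edge of one of the two graphs behind Theorem \ref{eg}.
Besides that theorem, we use only the Tutte-Berge formula.

The minimal choice and the inequality it yields (Claim 2 below) are,
to our knowledge, new in this problem. The other ingredients are
known. The case $k=2$, the lower bounds, the exchange of two edges
of the same color, and the three-edge matching in our last step all
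appear in \cite{clt}. The convexity estimate in Section 2 is the
standard way to derive Theorem \ref{eg} from the Tutte-Berge
formula, and similar estimates occur in \cite{clt,lyy,zl}. The use
of a rainbow cycle of length $2k-2$ can be found, for example, in
\cite{lyy}.

\section{Preliminaries}

For a graph $G$, we write $e(G)$ for its number of edges, $d_G(x)$
for the degree of a vertex $x$, $\delta(G)$ for its minimum degree
and $\nu(G)$ for the size of a maximum matching. Whenever $k\geq3$
and $n\geq2k$, as we assume in this section, we put
$$r=k-2,\qquad m=ext(n,(k-1)K_2),$$
$$g(s)=\binom{s}{2}+s(n-s)+\binom{2(r-s)+1}{2}.$$
Thus $r\geq1$, $n\geq2r+4$, and $m=\max\{g(0),g(r)\}$ by Theorem
\ref{eg}.

\begin{lem}\label{conv}
If $s\in\{0,1,\ldots,r\}$ and $g(s)\geq m-1$, then either $s=r$, or
$s=0$ and $k\geq7$. Moreover, $m=g(0)$ when $n=2k$ and $k\geq7$.
\end{lem}

\pf The function $g$ is quadratic with leading coefficient $3/2$.
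So for an integer $s$ with $0<s<r$,
$$g(s)=\frac{r-s}{r}\,g(0)+\frac{s}{r}\,g(r)-\frac32s(r-s)\leq m-\frac32.$$
Also
$$g(r)-g(0)=\frac{r(2n-5r-3)}{2}\geq\frac{r(5-r)}{2},$$
with equality when $n=2k$. The last expression is at least $2$ for
$3\leq k\leq6$, and at most $0$ for $k\geq7$. Both assertions
follow.\qed

\begin{thm}[The Tutte-Berge formula \cite{ber,lov}]\label{tb}
For every graph $F$,
$$\nu(F)=\min_{S\subseteq V(F)}\Big(|S|+\sum_{C}\big\lfloor |V(C)|/2\big\rfloor\Big),$$
where $C$ runs over the components of $F-S$.
\end{thm}

The next lemma is the usual edge count based on this formula, with
the minimum degree carried along.

\begin{lem}\label{str}
Let $H$ be a graph on $n-2$ vertices with $\nu(H)\leq r$ and
$e(H)+2\delta(H)\geq m-1$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a set $S$ of $r$ vertices such that every other
vertex of $H$ has neighborhood exactly $S$.
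\item[(b)] $k\geq7$, and there is a set $Y$ of $2r+1$ vertices such
that at most one pair in $Y$ is not an edge of $H$.
\end{itemize}
\end{lem}

\pf Add edges to $H$ to obtain a graph $F$ that is edge-maximal
subject to $\nu(F)\leq r$. As $n-2\geq2r+2$, the graph $F$ is not
complete, so $\nu(F)=r$. Let $S$ attain the minimum in Theorem
\ref{tb} and put $s=|S|$. The number of odd components of $F-S$ is
$q=(n-2-s)-2(r-s)\geq2$.

The value that $S$ gives in Theorem \ref{tb} is unchanged if we add
an edge that meets $S$, lies inside a component, or joins an even
component to an odd one. By maximality, $F$ contains all edges
meeting $S$, and the components of $F-S$ are complete graphs of odd
orders $2l_1+1\geq\cdots\geq2l_q+1$, where $\sum l_i=r-s$. Put
$p=\sum_{i<j}l_il_j$, and note that $p\geq l_1l_2\geq l_q$. Since
$$e(F)=\binom{s}{2}+s(n-2-s)+\binom{2(r-s)+1}{2}-4p$$
and $\delta(F)=s+2l_q$, we have
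\begin{equation}\label{chain}
m-1\leq e(H)+2\delta(H)\leq e(F)+2\delta(F)=g(s)-4(p-l_q).
\end{equation}
By Lemma \ref{conv}, either $s=r$, or $s=0$ and $k\geq7$. As
$g(s)\leq m$, it also follows from (\ref{chain}) that
$$p=l_q,\qquad \delta(H)=\delta(F),\qquad e(H)\geq e(F)-1.$$

If $s=r$, then $H-S$ has no edges and $\delta(H)=r$, which gives
(a). Let $s=0$ and $k\geq7$. If $l_2\geq1$, then
$l_1l_2\leq p=l_q\leq l_2$ forces $l_1=l_2=p=1$, so that
$r=\sum l_i=2$, contrary to $r\geq5$. Hence $l_2=0$ and $l_1=r$,
which gives (b).\qed

\section{Main results}

We begin with $k=2$, which will be used again in the general case.

\begin{thm}\label{two}
We have $rb(4,2K_2)=4$, and $rb(n,2K_2)=2=ext(n,K_2)+2$ for
$n\geq5$.
\end{thm}

\pf A coloring has no rainbow $2K_2$ exactly when any two disjoint
edges have the same color. The edges of $K_4$ form three pairs of
disjoint edges, so $f(4,2K_2)=3$. If $n\geq5$, any two adjacent
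edges are both disjoint from some third edge, so all edges have the
same color.\qed

\medskip

The lower bounds come from two colorings given in \cite{clt}.

\begin{prop}\label{low}
Let $k\geq3$ and $n\geq2k$. Then $rb(n,kK_2)\geq m+2$. If $n=2k$ and
$k\geq7$, then $rb(n,kK_2)\geq m+3$.
\end{prop}

\pf Give distinct colors to the edges of a $(k-1)K_2$-free subgraph
of $K_n$ with $m$ edges, and one further color to all other edges.
This uses $m+1$ colors, and every $kK_2$ has two edges of the last
color.

For $n=2k$, write $V(K_n)=Y\cup\{a_1,a_2,a_3\}$ with $|Y|=2k-3$.
Color $a_1a_2$ and all edges from $a_3$ to $Y$ red, color the other
edges at $a_1$ or $a_2$ blue, and give each edge inside $Y$ a color
of its own. A perfect matching has two red edges if it contains
$a_1a_2$, and two blue edges if it does not. The number of colors is
$g(0)+2$, which equals $m+2$ for $k\geq7$ by Lemma \ref{conv}.\qed

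\medskip

The next theorem completes the proof of Theorem \ref{main}.

\begin{thm}
Let $k\geq3$ and $n\geq2k$. Then
$$
rb(n,kK_2)=
\begin{cases}
m+3, & n=2k \text{ and } k\geq7;\\
m+2, & \text{otherwise.}
\end{cases}
$$
\end{thm}

\pf By Proposition \ref{low}, only the upper bound is needed.
Suppose that an edge-coloring of $K_n$ with exactly $N$ colors has
no rainbow $kK_2$, where $N\geq m+2$, and $N\geq m+3$ if $n=2k$ and
$k\geq7$.

Call a spanning subgraph of $K_n$ {\it representing} if it has
exactly one edge of each color. Among all pairs consisting of a
representing subgraph $G$ and an edge $uv$ of $G$, choose one for
which
$$\sigma=d_G(u)+d_G(v)$$
is smallest. Let $H=G-u-v$. Then $N=e(H)+\sigma-1$. Also
$\nu(H)\leq r$, since a $(k-1)K_2$ in $H$ would form a rainbow
$kK_2$ with $uv$.

\medskip
\noindent{\bf Claim 1}: For any two distinct vertices $x,y$ we have
$\sigma\leq d_G(x)+d_G(y)+2$. If $xy\in E(G)$, then
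$\sigma\leq d_G(x)+d_G(y)$.

The second assertion is immediate from the choice of $\sigma$. If
$xy\notin E(G)$, add $xy$ to $G$ and delete the other edge of its
color. The new graph is representing, and the degrees of $x$ and $y$
have each increased by at most one. This proves the first assertion.

\medskip
\noindent{\bf Claim 2}: $\sigma\leq2\delta(H)+4$.

Let $x$ be a vertex of minimum degree in $H$, and let $j$ be the
number of its $G$-neighbors in $\{u,v\}$, so that
$d_G(x)=\delta(H)+j$. Exactly $2-j$ of the pairs $ux$, $vx$ are not
edges of $G$. Applying Claim 1 to both pairs and adding, we get
$$2\sigma\leq d_G(u)+d_G(v)+2d_G(x)+2(2-j)=\sigma+2\delta(H)+4,$$
as claimed.

\medskip

By Claim 2, $e(H)+2\delta(H)\geq N-3\geq m-1$. So Lemma \ref{str}
applies to $H$, and there are two cases.

\medskip

Case 1. Lemma \ref{str} (a) holds.

Let $I=V(H)\setminus S$, so that $|I|=n-2-r\geq r+2\geq3$. We have
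$$e(H)\leq\binom{r}{2}+r(n-2-r)=g(r)-2r\leq m-2r,$$
and hence $\sigma=N+1-e(H)\geq2r+3$. By Claim 1, at most one vertex
of $I$ has degree $r$ in $G$. Thus there are distinct $x,y\in I$
that each have a $G$-neighbor in $\{u,v\}$. By symmetry, assume
$ux\in E(G)$.

If $vy\in E(G)$, then $ux$, $vy$ and a matching of $S$ into
$I\setminus\{x,y\}$ form a $kK_2$ in $G$, a contradiction. So
$uy\in E(G)$. Take a path in $H$ from $x$ to $y$ that alternates
between $I$ and $S$ and uses all of $S$. With $u$ it forms a cycle
of length $2r+2=2k-2$ in $G$. Since $n\geq2k$, some edge $e$ of
$K_n$ is vertex-disjoint from this cycle. The cycle is rainbow, so
one of its two perfect matchings avoids the color of $e$. That
matching and $e$ form a rainbow $kK_2$, a contradiction.

\medskip

Case 2. Lemma \ref{str} (b) holds.

Here $k\geq7$. Let $R=V(K_n)\setminus Y$, so that $|R|=n-2k+3$. We
first show that
\begin{equation}\label{small}
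\text{for each $w\in Y$, there is no rainbow $2K_2$ inside $R\cup\{w\}$.}
\end{equation}
Suppose there is one. Since $H$ is rainbow, at most three edges of
$K_n$ inside $Y\setminus\{w\}$ are missing from $H$ or share a color
with this $2K_2$. The complete graph on $Y\setminus\{w\}$ contains a
spanning $K_{r,r}$, so it has $r\geq5$ edge-disjoint perfect
matchings. One of them avoids those edges and extends the $2K_2$ to
a rainbow $kK_2$. This proves (\ref{small}).

If $n\geq2k+1$, then $|R\cup\{w\}|\geq5$. By (\ref{small}) and
Theorem \ref{two}, the complete graph on $R\cup\{w\}$ is
monochromatic for every $w\in Y$. So all edges meeting $R$ have the
same color, and $N\leq\binom{|Y|}{2}+1=g(0)+1\leq m+1$, a
contradiction.

If $n=2k$, then $N\geq m+3\geq g(0)+3$. Write $R=\{a_1,a_2,a_3\}$.
By (\ref{small}), every edge from $a_i$ to $Y$ has the color of the
side of the triangle $a_1a_2a_3$ opposite to $a_i$. Hence every
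color appears inside $Y$ or inside $R$. These two sets span only
$g(0)+3$ edges, which must therefore all have different colors. Now
match $a_1,a_2,a_3$ to three distinct vertices of $Y$, and pair up
the other $2k-6$ vertices of $Y$ arbitrarily. The first three edges
carry the three colors of the triangle, so we obtain a rainbow
$kK_2$. This contradiction finishes the proof.\qed

\end{document}
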